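\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{latexsym}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\QC}{\operatorname{QC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gal}{\operatorname{Gal}}
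\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\CAlg}{\operatorname{CAlg}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{{\unskip\nobreak\hfil\penalty50\quad\null\nobreak\hfil
{$\Box$}\parfillskip0pt\finalhyphendemerits0\par\medskip}}

\begin{document}

\title{Mixed motives and Frobenius weights: Abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

In this paper, we give a short proof of Iwanari's structure theorem \cite{Iw} for the motivic Galois group attached to an abelian variety. The theorem was proved there for three special classes of abelian varieties over a number field. Our proof applies to every abelian variety over a number field.

\vspace{2mm}

The conjectures of Beilinson and Deligne predict a tannakian category of mixed motives whose semisimple objects are the numerical motives (see \cite{A}). Its Tannaka dual would be a semidirect product of a pro-unipotent group and the Galois group of pure motives. In \cite{Tan}, \cite{Bar}, Iwanari defined a motivic Galois group without assuming that this category exists. The automorphisms of a realization functor on the stable $\infty$-category $\DM$ of Voevodsky motives form a derived affine group scheme, and one takes its coarse moduli space.

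Let $X$ be an abelian variety of dimension $g$, and let $\DM_X\subset\DM$ be the subcategory generated by the motive of $X$ and its dual. The $l$-adic realization of $\DM_X$ yields in this way an affine group scheme $MG_{\et}(X)$ over $\QQ_l$. The category $\DM_X$ is described by a commutative differential graded algebra $A_X$ with an action of $\GL_{2g}$, called the motivic algebra. The bar construction of $A_X$ yields a second affine group scheme $UG_{\et}(X)$. Finally, let $MG_{pure}(X)$ be the Tannaka dual of the numerical motives generated by $X$. The definitions are recalled in Sections 3 and 4.

\begin{Theorem}
\label{main}
Let $X$ be any abelian variety over a number field, and let $l$ be any prime. There is a split exact sequence of affine group schemes over $\QQ_l$
\[
1\to UG_{\et}(X)\to MG_{\et}(X)\to MG_{pure}(X)_{\QQ_l}\to 1,
\]
and $UG_{\et}(X)$ is connected and pro-unipotent.
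\end{Theorem}

\begin{Corollary}
\label{maincor}
We have $MG_{\et}(X)\simeq UG_{\et}(X)\rtimes MG_{pure}(X)_{\QQ_l}$. The first factor is the unipotent radical and the second is the maximal reductive quotient.
\end{Corollary}

These statements contain Theorem 1.1 and Corollary 1.2 of \cite{Iw}. There, subject to some further conditions, $X$ is an elliptic curve, or is simple of CM type and of prime dimension, or has $\End(X_{\bar k})=\ZZ$. The restrictions come from the computation of the image of $MG_{\et}(X)$ in $\GL_{2g}$. This image is bounded below by the $l$-adic monodromy group, and above by the group defined by the endomorphisms and a polarization. In the cases listed, the bounds agree by the theory of complex multiplication and by theorems of Serre, Tankeev and Pink on the Mumford--Tate conjecture. Pro-unipotence is proved in \cite{Iw} by induction along a tower of derived schemes, and also from a Hochschild--Kostant--Rosenberg theorem combined with a pro-algebraic form of Lazard's theorem. The splitting comes from the theorem of Hochschild and Mostow. We know of no other proof in the literature.

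\vspace{2mm}

We use none of these results. Our argument has three ingredients:

\begin{itemize}
\item The center of $\GL_{2g}$ grades $A_X$ by weight. Chow motives have no positive extensions, so $A_X$ has a model that vanishes in degree $i$ and weight $w$ when $i+w>0$.

\item The realization gives an augmentation $x$ of $A_X\otimes\QQ_l$, which a Frobenius element fixes up to homotopy. Weil's theorem on the eigenvalues of this one element shows that $x$ is homotopic to its weight zero part $x_0$ (Proposition~\ref{key}). This is the main step. The map $x_0$ records only the classes of algebraic cycles, so its stabilizer is $MG_{pure}(X)_{\QQ_l}$, both strictly and up to homotopy. This gives the image and the splitting at once.

\item The cohomology of a bar construction is a conilpotent Hopf algebra. This gives representability and pro-unipotence.
\end{itemize}

The framework, including the use of the fibration of $[\Spec A_X/\GL_{2g}]$ over $B\GL_{2g}$, is due to Iwanari \cite{Iw}, \cite{DTD}. For Chow motives, equivariant algebras of this kind go back to O'Sullivan \cite{OS}. Cao \cite{Cao} studies equivariant differential graded algebras weighted by a central cocharacter, and describes their tannakian groups under connectedness hypotheses that we do not assume. The vanishing in the first ingredient is the one behind Bondarko's weight structure \cite{Bo}. The second ingredient adapts to an augmentation the principle that weights imply formality, due to Deligne \cite{Weil2} and Sullivan \cite{Su} and developed for monoidal functors by Cirici and Horel \cite{CH1}, \cite{CH2}. The third is classical: see \cite{BK} for mixed Tate motives, and \cite{Pa}, \cite{Ca} for the logarithm argument that we use.

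\vspace{2mm}

Section 2 fixes conventions. In Section 3 we recall the motivic algebra and construct its model. Section 4 contains the proof of Theorem~\ref{main} and Corollary~\ref{maincor}. In Section 5 we recall the definition of the \'etale realization and read off the Galois action from it. No result of \cite{Iw} is used in the proofs.

\section{Notation and Convention}

Throughout, $k$ is a number field with algebraic closure $\bar k\subset\mathbb{C}$, and $X$ is an abelian variety of dimension $g$ over $k$. We put $K=\QQ_l$. The letter $S$ always denotes an ordinary commutative $K$-algebra. Our reference for $\infty$-categories is \cite{HA}. We write $\Mod_\Lambda$ for the derived $\infty$-category of a ring $\Lambda$, and $\PMod_\Lambda$ for the subcategory of perfect complexes.

\subsection{Differential graded algebras}
Complexes are indexed cohomologically and may be unbounded. We abbreviate commutative differential graded algebra to {\it cdga}. Over a field of characteristic zero, cdgas form a model category in which weak equivalences are quasi-isomorphisms and fibrations are surjections \cite{Hin}. Over $K$ it presents the $\infty$-category $\CAlg_K$. A cdga is cofibrant if it is built from the ground field by a sequence of steps, each adjoining free generators whose differentials lie in the previous stage.

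We write $y\simeq y'$ when two maps agree in the homotopy category. Let $A$ be cofibrant. Then every morphism $A\to K$ in $\CAlg_K$ is represented by a map of cdgas. Two such maps satisfy $y\simeq y'$ if and only if some map of cdgas $A\to K[t,dt]$ specializes to $y$ at $t=0$ and to $y'$ at $t=1$.

\subsection{Representations}
We write $G$ for $\GL_{2g}$, over $\QQ$ or over $K$ according to the context. Let $V$ be its standard representation and put $T^{a,b}=V^{\otimes a}\otimes(V^\vee)^{\otimes b}$. Representations are algebraic and may have infinite dimension. A representation $N$ decomposes as $\bigoplus_{w\in\ZZ}N_w$, where a scalar $\lambda\in G$ acts on $N_w$ by $\lambda^w$. We say that $N_w$ has {\it weight} $w$. It is a direct sum of irreducible representations, each of which is a summand of some $T^{a,b}$ with $a-b=w$.

Let $\QC(BG)$ be the derived $\infty$-category of representations of $G$ over $\QQ$. Its commutative algebra objects are represented by cdgas with an action of $G$ \cite[4.5.4.7]{HA}.

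\subsection{Coarse moduli spaces}
\label{coarse}
Let $\mathsf{H}$ be a derived affine group scheme over $K$, regarded as a functor on ordinary $K$-algebras. Its {\it coarse moduli space} is the universal affine group scheme receiving a homomorphism from $\mathsf{H}$ (see \cite[Appendix]{Tan}, \cite[Definition 7.15]{Bar}). Affine group schemes take discrete values. Hence, if $S\mapsto\pi_0\mathsf{H}(S)$ is represented by an affine group scheme, that group scheme is the coarse moduli space.

An affine group scheme is pro-unipotent if and only if each of its nonzero finite dimensional representations has a nonzero fixed vector.

\section{The motivic algebra of an abelian variety}

In this Section we define $A_X$ and find a model for it whose degrees are bounded in terms of its weights.

\subsection{}
Let $\DM$ be the symmetric monoidal stable presentable $\infty$-category of Voevodsky motives over $k$ with rational coefficients. Its unit is $\uni$, and $M(W)$ is the homological motive of a smooth variety $W$. Let $\DM_X$ be the smallest stable subcategory that contains $M(X)$ and $M(X)^\vee$ and is closed under colimits and tensor products. We use the following published results.

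\begin{enumerate}
\item[(M1)] Chow motives form a full symmetric monoidal subcategory of the homotopy category of $\DM$, and $\Hom(N,N'[i])=0$ for Chow motives $N,N'$ and $i>0$ \cite[4.2.6]{Voe}.

\item[(M2)] There is a Chow motive $M_1(X)$, whose homology is $H_1$ of $X$, such that $M(X)\simeq\bigoplus_{i=0}^{2g}\Sym^iM_1(X)$. Moreover $\Sym^{2g}M_1(X)\simeq\QQ(g)[2g]$ and $\Sym^{2g+1}M_1(X)=0$ \cite{Kun}.

\item[(M3)] Let $\mathcal{C}$ be a $\QQ$-linear symmetric monoidal stable presentable $\infty$-category. Evaluation at $V$ is an equivalence from the space of symmetric monoidal colimit-preserving functors $\QC(BG)\to\mathcal{C}$ to the space of objects $C$ with $\wedge^{2g}C$ invertible and $\wedge^{2g+1}C\simeq0$ \cite[Theorem 3.1]{DTD}.
\end{enumerate}

By (M2) and (M3), there is a symmetric monoidal colimit-preserving functor
\[
\chi:\QC(BG)\to\DM_X,\qquad \chi(V)=M_1(X)[-1].
\]

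\begin{Definition}[Iwanari]
The {\it motivic algebra} $A_X$ is the image of $\uni$ under the right adjoint of $\chi$. It is a commutative algebra in $\QC(BG)$, and the counit $c:\chi(A_X)\to\uni$ is a map of commutative algebras.
\end{Definition}

Let $T$ be a representation of $G$. By semisimplicity, an equivariant map $T\to H^i(A_X)$ is the same as a homotopy class of morphisms $T\to A_X[i]$. So the adjunction reads
\begin{equation}
\label{adj}
\Hom_G(T,H^i(A_X))\simeq\Hom(\chi(T),\uni[i]),\qquad \phi\mapsto c[i]\circ\chi(\phi).
\end{equation}

\subsection{}
Call a graded representation $N$ {\it admissible} if $N^i_w=0$ whenever $i+w>0$. This property is preserved by subobjects, direct sums, tensor products and the shift $N\mapsto N[1]$. It is therefore preserved by $\Sym$.

\begin{Proposition}
\label{model}
The algebra $A_X$ is represented by an admissible cdga with $G$-action whose underlying cdga is cofibrant.
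\end{Proposition}

\Proof
If $a-b=w$, then $\chi(T^{a,b})\simeq N[-w]$, where $N$ is the Chow motive $M_1(X)^{\otimes a}\otimes(M_1(X)^\vee)^{\otimes b}$. By \eqref{adj},
\[
\Hom_G(T^{a,b},H^i(A_X))\simeq\Hom(N,\uni[i+w]).
\]
This vanishes for $i+w>0$ by (M1). Thus $H^*(A_X)$ is admissible.

Now take any cdga $A'$ with $G$-action representing $A_X$, and resolve it in the usual way. By semisimplicity all choices can be made equivariantly. Let $A(0)=\Sym H^*(A')$ with zero differential, and map it to $A'$ by choosing cocycles. Given $A(n)\to A'$, choose a graded representation $D\subset A(n)$ of cocycles that maps isomorphically onto the kernel of $H^*(A(n))\to H^*(A')$. Put
\[
A(n+1)=A(n)\otimes\Sym(D[1]),
\]
with the differential carrying $D[1]$ identically to $D$. Extend the map to $A'$ by choosing primitives for the image of $D$. Each $A(n)$ is admissible by induction. The union of the $A(n)$ is admissible and cofibrant, and its map to $A'$ is a quasi-isomorphism.
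\QED

From now on, $A$ denotes the base change of this model to $K$.

\section{Motivic Galois group of mixed abelian motives}

In this Section we define the groups in Theorem~\ref{main} and prove the theorem.

\subsection{}
Let $\RR:\DM\to\Mod_K$ be the $l$-adic realization (see Section 5). It is a symmetric monoidal colimit-preserving functor that induces $l$-adic homology on Chow motives. Thus $\RR\chi(V)$ is the rational Tate module $V_l(X)$, placed in degree zero. Fix a basis of $V_l(X)$. By (M3), it identifies $\RR\chi$ with the forgetful functor $N\mapsto N\otimes_\QQ K$. Hence $\RR(c)$ is represented by a map of cdgas
\[
x:A\to K.
\]

{\it The mixed groups.}
Put $Y=\Spec A$, so that $Y(S)=\Map_{\CAlg_K}(A,S)$. Let $Z=[Y/G]$ be the derived quotient stack. Both are pointed by $x$. Following \cite[Section 4]{Iw}, we form the based loop groups
\[
\mathsf{UG}=\Omega_xY=\Spec(K\otimes^{\mathbb{L}}_AK),\qquad \mathsf{MG}=\Omega_xZ.
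\]
Their coarse moduli spaces are, by definition, $UG_{\et}(X)$ and $MG_{\et}(X)$.

\begin{Remark}
This agrees with the description in the Introduction. Indeed, $\chi$ identifies $\DM_X$ with the $\infty$-category of $A_X$-modules in $\QC(BG)$ \cite[Theorem 4.1]{DTD}. So $Y(S)$ is the space of symmetric monoidal colimit-preserving extensions to $\DM_X$ of the forgetful functor $\QC(BG)\to\Mod_S$. The forgetful functor has automorphism group $G(S)$ by (M3). Hence $\mathsf{MG}(S)$ is the automorphism group of $\RR(-)\otimes_KS$ on $\DM_X$. See also \cite[Section 4]{Bar}.
\end{Remark}

{\it The pure group.}
Homological and numerical equivalence agree on the powers of $X$ \cite{Lie}. With the usual change of sign in the commutativity constraint, the numerical motives generated by $X$ therefore form a semisimple tannakian category, with singular homology as a fiber functor (\cite{Jan}, \cite[Chapter 6]{A}). Its Tannaka dual is the reductive group $MG_{pure}(X)$. Put $P=MG_{pure}(X)_{K}$. The comparison of singular and $l$-adic homology makes $P$ a closed subgroup of $\GL(V_l(X))=G$.

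A reductive subgroup of $G$ is the stabilizer of its invariant linear forms on the spaces $T^{a,b}$ \cite[Proposition 3.1]{De}. By Tannaka duality, the invariant forms for $P$ are spanned by the realizations of the morphisms of numerical motives from $M_1(X)^{\otimes a}\otimes(M_1(X)^\vee)^{\otimes b}$ to $\uni$. These morphisms lift to Chow motives. If $a\ne b$, their realizations vanish because the homology of the source lies in degree $a-b$. If $a=b$, the source is $\chi(T^{a,a})$; cancelling the shifts changes the forms at most by a sign. Hence
\begin{equation}
\label{pure}
P(S)=\{\gamma\in G(S)\ :\ \RR(f)\circ\gamma=\RR(f)\ \text{ for all }a\ge0,\ f:\chi(T^{a,a})\to\uni\}.
\end{equation}
Here and below we omit extension of scalars to $S$ from the notation.

\subsection{}
We prove Theorem~\ref{main} in the following form.

\begin{Theorem}
\label{precise}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
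\item The maps $Y\to Z\to BG$ induce exact sequences of groups
\[
1\to\pi_0\mathsf{UG}(S)\to\pi_0\mathsf{MG}(S)\to P(S)\to1,
\]
and these have splittings that are functorial in $S$.

\item The functor $S\mapsto\pi_0\mathsf{UG}(S)$ is represented by a connected pro-unipotent affine group scheme.
\end{enumerate}
\end{Theorem}

{\it Proof of Theorem~\ref{main} and Corollary~\ref{maincor}.}
By (i), $\pi_0\mathsf{MG}\simeq\pi_0\mathsf{UG}\rtimes P$ as functors in $S$. By (ii), both $\pi_0\mathsf{UG}$ and $\pi_0\mathsf{MG}$ are then affine group schemes. They are $UG_{\et}(X)$ and $MG_{\et}(X)$ by Section~\ref{coarse}. This gives the theorem and the semidirect product. Since $P$ is reductive, every normal pro-unipotent subgroup of $MG_{\et}(X)$ has trivial image in $P$. So $UG_{\et}(X)$ is the unipotent radical, and $P$ is the maximal reductive quotient.
\QED

We turn to assertion (i). The following lemma is its only arithmetic input.

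\begin{Lemma}
\label{frob}
There is an element $F\in G(K)$ such that $x\circ F\simeq x$, and such that $F-1$ is bijective on every representation of nonzero weight.
\end{Lemma}

\Proof
Choose a finite place of $k$, prime to $l$, at which $X$ has good reduction. Let $q$ be the cardinality of its residue field. Let $\sigma\in\Gal(\bar k/k)$ be an arithmetic Frobenius element at this place, and let $F$ be its action on $V_l(X)$. By Weil's theorem \cite[\S21]{Mum}, the eigenvalues of $F$ are algebraic numbers all of whose complex absolute values are $q^{1/2}$. Its eigenvalues on $T^{a,b}$ thus have absolute value $q^{(a-b)/2}$. This proves the second property.

By Proposition~\ref{galois}, $\sigma$ induces a symmetric monoidal automorphism of $\RR$ that acts on $\RR\chi(V)$ as $F$. By (M3), an automorphism of $\RR\chi$ is determined up to homotopy by its value at $V$. So $\sigma$ acts on the algebra $\RR\chi(A_X)=A$ as $F$. It acts trivially on $\RR(\uni)=K$, the initial object of $\CAlg_K$. Naturality with respect to $c:\chi(A_X)\to\uni$ gives $x\circ F\simeq x$.
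\QED

Let $x_0:A\to K$ be the linear map that equals $x$ on $A_0$ and is zero on $A_w$ for $w\neq0$.

\begin{Proposition}
\label{key}
The map $x_0$ is a map of cdgas, and $x\simeq x_0$.
\end{Proposition}

\Proof
We factor $x$ through an algebra of forms on the mapping torus of $F$. Let $\OO=\bigoplus_w\OO_w$ be the coordinate ring of $G$ over $K$, where $\OO_w$ consists of the functions that are homogeneous of degree $w$. Define an algebra automorphism $L$ of $\OO$ by $(L\varphi)(\gamma)=\varphi(F\gamma)$. It is the action of $F^{-1}$ in the left regular representation, in which $\OO_w$ has weight $-w$. By Lemma~\ref{frob}, $1-L$ is bijective on $\OO_w$ for $w\ne0$. Put
\[
E_w=\{\alpha\in\OO_w\otimes K[t,dt]\ :\ \alpha|_{t=1}=L(\alpha|_{t=0})\},\qquad E=\bigoplus_{w\le0}E_w.
\]
Then $E$ is a sub-cdga of $\OO\otimes K[t,dt]$. There is a short exact sequence of complexes
\[
0\to E_w\to\OO_w\otimes K[t,dt]\to\OO_w\to0,
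\]
in which the surjection is $\alpha\mapsto\alpha|_{t=1}-L(\alpha|_{t=0})$. This surjection induces $1-L$ on cohomology, so $E_w$ is acyclic for $w\neq0$. Thus the inclusion $j:E_0\to E$ is a quasi-isomorphism. Since $E$ has no positive weights, the projection $p:E\to E_0$ is a map of cdgas. As $pj=\id$ and $j$ is invertible in the homotopy category, we have $jp\simeq\id$.

By Lemma~\ref{frob}, there is a map of cdgas $h:A\to K[t,dt]$ with $h|_{t=0}=x$ and $h|_{t=1}=x\circ F$. Composing it with the coaction $A\to\OO\otimes A$, we get a map of cdgas
\[
\tilde h:A\to\OO\otimes K[t,dt],\qquad \tilde h(a)(\gamma)=h(\gamma a).
\]
The values of $\tilde h(a)$ at $t=0$ and $t=1$ are the functions $\gamma\mapsto x(\gamma a)$ and $\gamma\mapsto x(F\gamma a)$. Hence $\tilde h(A_w)\subset E_w$ for all $w$. If $w>0$, then $A_w$ lies in negative degrees by admissibility, so $\tilde h(A_w)=0$. Therefore $\tilde h$ maps $A$ to $E$.

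Let $e:E\to K$ be evaluation at $t=0$ and $\gamma=1$. Then
\[
x=e\,\tilde h\simeq e\,jp\,\tilde h=x_0,
\]
and each of $e$, $j$, $p$, $\tilde h$ is a map of cdgas.
\QED

\begin{Lemma}
\label{stab}
For $\gamma\in G(S)$, the following are equivalent: \textup{(a)} $\gamma\in P(S)$; \textup{(b)} $x_0\circ\gamma=x_0$; \textup{(c)} $x_0\circ\gamma\simeq x_0$.
\end{Lemma}

\Proof
Let $\xi:H^0(A_0)\to K$ be the linear form induced by $x$, or equally by $x_0$. If $f:\chi(T^{a,a})\to\uni$ corresponds to $\phi:T^{a,a}\to H^0(A_X)$ under \eqref{adj}, then $\RR(f)=\xi\circ\phi$. The maps $\phi$ are equivariant, and their images span $H^0(A_0)$. So by \eqref{pure}, condition (a) says that $\xi\circ\gamma=\xi$. In particular (c) implies (a).

By admissibility $A_0^1=0$, so every element of $A_0^0$ is a cocycle. Thus $x_0$ is the composite of $\xi$ with the equivariant projection $A\to A_0^0\to H^0(A_0)$. Hence (a) implies (b). Clearly (b) implies (c).
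\QED

{\it Proof of Theorem~\ref{precise} (i).}
By Proposition~\ref{key}, there is a path from $x$ to $x_0$ in $Y(K)$. It identifies the loop groups of $Y$ and of $Z$ at these two points, compatibly with their maps to $G$. So we may take $x_0$ as the base point.

Consider the fiber sequence $Y(S)\to Z(S)\to BG(S)$. The loop space of its base is the discrete group $G(S)$. Its homotopy exact sequence is therefore
\[
1\to\pi_1(Y(S),x_0)\to\pi_1(Z(S),x_0)\to G(S),
\]
and the image of the last map is the stabilizer of the class of $x_0$ in $\pi_0Y(S)$. By Lemma~\ref{stab}, this stabilizer is $P(S)$. By the same lemma, the map of cdgas $x_0:A\to K$ is strictly $P$-invariant. It therefore defines a pointed morphism $BP=[\Spec K/P]\to[Y/G]$ over $BG$. On fundamental groups this morphism gives the required splitting.
\QED

\subsection{}
It remains to prove assertion (ii). The argument is valid for any augmented cdga over $K$.

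\vspace{2mm}

{\it Proof of Theorem~\ref{precise} (ii).}
Let $B$ be a cdga representing $K\otimes^{\mathbb{L}}_AK$, and put $H=H^*(B)$. The group structure of $\mathsf{UG}=\Spec B$ makes $H$ a graded-commutative Hopf algebra. Passing to cohomology gives a group homomorphism
\begin{equation}
\label{coh}
\pi_0\mathsf{UG}(S)=\pi_0\Map_{\CAlg_K}(B,S)\to\Hom_{\mathrm{alg}}(H,S),
\end{equation}
where $\Hom_{\mathrm{alg}}$ denotes maps of graded algebras.

One computes $H$ by the bar complex $\bigoplus_{n\ge0}(I[1])^{\otimes n}$, where $I=\Ker x$. The coproduct is induced by deconcatenation of words. A word of length less than $n$ cannot be cut into $n$ nonempty pieces. Hence $H$ is {\it conilpotent}: each element is killed by $(\id-\epsilon)^{\otimes n}\circ\Delta_n$ for all large $n$. Here $\epsilon$ is the counit and $\Delta_n:H\to H^{\otimes n}$ is the iterated coproduct.

We first show that $H$ is free as a graded-commutative algebra. Let $C$ be any graded-commutative $K$-algebra. The linear maps $H\to C$ of degree zero form an algebra under the convolution product $*$. By conilpotence, the series $\exp$ and $\log$ are finite on each element of $H$. They give inverse bijections between the maps $\delta$ with $\delta(1)=0$ and the maps $f$ with $f(1)=1$. The same holds for $H\otimes H$ in place of $H$.

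Consider the three coalgebra maps $H\otimes H\to H$ given by the multiplication $m$, by $p_1=\id\otimes\epsilon$ and by $p_2=\epsilon\otimes\id$. Composition with each of them commutes with $\exp$. Since $C$ is graded-commutative, $\delta p_1$ and $\delta p_2$ commute under convolution. Hence, for $f=\exp\delta$,
\[
fm=(fp_1)*(fp_2)\quad\Longleftrightarrow\quad \delta m=\delta p_1+\delta p_2.
\]
The left side says that $f$ is multiplicative. The right side says that $\delta$ kills $J^2$, where $J=\Ker\epsilon$. So $\Hom_{\mathrm{alg}}(H,C)$ is identified, naturally in $C$, with the set of degree zero linear maps from $Q=J/J^2$ to $C$. By the Yoneda lemma, $H\simeq\Sym Q$.

Choosing cocycles for a basis of $Q$, we obtain a quasi-isomorphism $\Sym Q\to B$ from a free cdga with zero differential. Both sides of \eqref{coh} are thereby identified with $\Hom_K(Q^0,S)$, so \eqref{coh} is bijective. Thus $\pi_0\mathsf{UG}$ is represented by $\Spec\bar H$, where $\bar H$ is the quotient of $H$ by the Hopf ideal generated by the homogeneous elements of nonzero degree. Since $\bar H\simeq\Sym Q^0$ is a polynomial ring, $\Spec\bar H$ is connected.

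Finally, $\bar H$ is conilpotent, being a quotient of $H$. Let $N$ be a nonzero finite dimensional $\bar H$-comodule. The linear forms on $\bar H$ that vanish at $1$ act on $N$, and all sufficiently long products of them act by zero. So they have a common nonzero null vector, and such a vector is fixed by $\Spec\bar H$. Hence $\Spec\bar H$ is pro-unipotent.
\QED

\section{\'Etale Realization}

In this Section we recall the definition of $\RR$ and verify the property used in Lemma~\ref{frob}. The definition is that of \cite[Section 5]{Iw}. The realization is also constructed in \cite{Ay} and \cite[Section 7]{CD}.

The rigidity theorem of Suslin and Voevodsky, in the form of \cite[Section 4]{CD}, states that the natural symmetric monoidal functor
\[
\mathcal{D}(k_{\et},\ZZ/l^n)\to\DM_{\et}(k,\ZZ/l^n)
\]
is an equivalence. Its source is the derived $\infty$-category of sheaves on the small \'etale site of $k$, and its target is the $\infty$-category of \'etale motives. Its inverse is restriction to the small site. So we have symmetric monoidal exact functors
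\[
\DM_{\mathrm{gm}}(k,\ZZ)\xrightarrow{\ r\ }\varprojlim_n\mathcal{D}(k_{\et},\ZZ/l^n)\xrightarrow{\ s\ }\varprojlim_n\Mod_{\ZZ/l^n}.
\]
Here $r$ is given by \'etale sheafification and reduction modulo $l^n$, and $s$ takes the stalk at $\bar k$. For a smooth projective $f:W\to\Spec k$, the functor $r$ sends $M(W)^\vee$ to $(Rf_*\ZZ/l^n)_n$.

Geometric motives over $k$ are dualizable \cite[Section 4.3]{Voe}. So $sr$ takes values in $\varprojlim_n\PMod_{\ZZ/l^n}$, which is equivalent to $\PMod_{\ZZ_l}$ \cite[Section 4]{Bh}. Inverting $l$, we get a symmetric monoidal exact functor $\DM_{\mathrm{gm}}(k,\ZZ)\to\Mod_K$. Now $\DM$ is the rationalization of the Ind-completion of $\DM_{\mathrm{gm}}(k,\ZZ)$. By the universal properties of these two operations, the space of such functors is equivalent to the space of symmetric monoidal colimit-preserving functors $\DM\to\Mod_K$. This defines $\RR$.

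\begin{Proposition}
\label{galois}
Every $\sigma\in\Gal(\bar k/k)$ induces a symmetric monoidal automorphism of $\RR$. On the $l$-adic homology of a smooth projective variety, and in particular on $V_l(X)$, it is the usual action of $\sigma$.
\end{Proposition}

\Proof
A sheaf on the small \'etale site of $k$ is a discrete Galois module, and its stalk is the underlying module. So $\sigma$ is a tensor automorphism of the stalk functor on complexes, strictly compatible with the change of $n$. It therefore gives an automorphism of $s$, and hence of $sr$. The equivalence of spaces of functors above carries this to an automorphism of $\RR$. On the stalk of $Rf_*\ZZ/l^n$ it is the usual action on $R\Gamma(W_{\bar k},\ZZ/l^n)$. The last assertion follows by passing to the limit and dualizing.
\QED

\begin{Remark}
In \eqref{pure} we used the standard compatibility of $\RR$ with cycle classes. Only the $K$-span of these classes matters there, and to that extent the compatibility is easily checked. For $W$ smooth projective, the morphisms $\QQ(d)[2d]\to M(W)$ are spanned by the composites $\QQ(d)[2d]\to M(W')\to M(W)$, where $W'$ is a resolution of an integral subvariety of dimension $d$ and the first arrow is its fundamental class. That arrow is a split monomorphism. So its realization is a nonzero Galois invariant element of $H_{2d}(W'_{\bar k},K)(-d)$, that is, a nonzero multiple of the $l$-adic fundamental class of $W'$.
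\end{Remark}

\begin{thebibliography}{99}

\bibitem{A} Y. Andr\'e, {\it Une introduction aux motifs (motifs purs, motifs mixtes, p\'eriodes)}, Panoramas et Synth\`eses 17, Soc. Math. France, 2004.

\bibitem{Ay} J. Ayoub, La r\'ealisation \'etale et les op\'erations de Grothendieck, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 1--145.

\bibitem{Bh} B. Bhatt, Algebraization and Tannaka duality, Camb. J. Math. 4 (2016), 403--461.

\bibitem{BK} S. Bloch and I. Kriz, Mixed Tate motives, Ann. of Math. 140 (1994), 557--605.

\bibitem{Bo} M. Bondarko, Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), J. K-Theory 6 (2010), 387--504.

\bibitem{Cao} J. Cao, Differential graded algebras over some reductive group, arXiv:1704.01734.

\bibitem{Ca} P. Cartier, A primer of Hopf algebras, in {\it Frontiers in Number Theory, Physics, and Geometry II}, Springer, 2007, 537--615.

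\bibitem{CH1} J. Cirici and G. Horel, Mixed Hodge structures and formality of symmetric monoidal functors, arXiv:1703.06816.

\bibitem{CH2} J. Cirici and G. Horel, \'Etale cohomology, purity and formality with torsion coefficients, arXiv:1806.03006.

\bibitem{CD} D.-C. Cisinski and F. D\'eglise, \'Etale motives, Compos. Math. 152 (2016), 556--666.

\bibitem{Weil2} P. Deligne, La conjecture de Weil II, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{De} P. Deligne, Hodge cycles on abelian varieties, in {\it Hodge Cycles, Motives, and Shimura Varieties}, Lecture Notes in Math. 900, Springer, 1982, 9--100.

\bibitem{Hin} V. Hinich, Homological algebra of homotopy algebras, Comm. Algebra 25 (1997), 3291--3323.

\bibitem{Iw} I. Iwanari, Mixed motives and quotient stacks: Abelian varieties, arXiv:1307.3175.

\bibitem{Tan} I. Iwanari, Tannakization in derived algebraic geometry, J. K-Theory 14 (2014), 642--700.

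\bibitem{Bar} I. Iwanari, Bar construction and tannakization, Publ. Res. Inst. Math. Sci. 50 (2014), 515--568.

\bibitem{DTD} I. Iwanari, Tannaka duality and stable infinity-categories, J. Topol. 11 (2018), 469--526.

\bibitem{Jan} U. Jannsen, Motives, numerical equivalence, and semi-simplicity, Invent. Math. 107 (1992), 447--452.

\bibitem{Kun} K. K\"unnemann, On the Chow motive of an abelian scheme, in {\it Motives}, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994, 189--205.

\bibitem{Lie} D. Lieberman, Numerical and homological equivalence of algebraic cycles on Hodge manifolds, Amer. J. Math. 90 (1968), 366--374.

\bibitem{HA} J. Lurie, {\it Higher Algebra}, version of September 2017.

\bibitem{Mum} D. Mumford, {\it Abelian Varieties}, Oxford University Press, 1970.

\bibitem{OS} P. O'Sullivan, The structure of certain rigid tensor categories, C. R. Math. Acad. Sci. Paris 340 (2005), 557--562.

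\bibitem{Pa} F. Patras, La d\'ecomposition en poids des alg\`ebres de Hopf, Ann. Inst. Fourier 43 (1993), 1067--1087.

\bibitem{Su} D. Sullivan, Infinitesimal computations in topology, Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem{Voe} V. Voevodsky, Triangulated categories of motives over a field, in {\it Cycles, Transfers, and Motivic Homology Theories}, Ann. of Math. Stud. 143, Princeton University Press, 2000, 188--238.

\end{thebibliography}

\end{document}
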